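\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath}

\def\CC{\mathbb{C}}
\newcommand{\ls}{\log^{*}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}

\title{Typical Orbits of Exponential Maps and the Iterated Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every exponential map, almost every orbit in the Julia set reaches the
large scale at most $2^{(1+o(1))\ls n}$ times in $n$ steps. This rate is
attained by Misiurewicz maps. We deduce that the upper spherical Lyapunov
exponent is non-positive almost everywhere for every parameter, which settles
a conjecture of Dobbs. When the singular value escapes, we find the speed of
escape at which typical orbits cease to be dense. It is logarithmic.
\end{abstract}

\maketitle

\section{Introduction}
Let $f(z)=\Lambda e^z$, $\Lambda\in\CC\setminus\{0\}$. We write $a_n=f^n(0)$
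for the orbit of the singular value, $P$ for its closure in $\CC$ and $J$ for
the Julia set. Euclidean and spherical area are denoted by $\lambda$ and
$\sigma$. The map is called {\em Misiurewicz} if $P$ is bounded and $J=\CC$.
Kotus and \'Swi\c atek \cite{KS} and, independently, Dobbs and Skorulski
\cite{DS} proved that such maps preserve no finite absolutely continuous
measure. So the usual description of typical orbits is not available, and one
has to ask what these orbits do instead. We give three answers. Two of them
need no assumption on $\Lambda$.

Define the iterated logarithm on $[0,\infty)$ by $\ls x=x$ for $x\leq 1$ and
$\ls e^x=1+\ls x$. Call $k$ a {\em $\delta$-conical time} of $z$ if $f^k$ maps
a neighborhood of $z$ univalently onto the spherical disk of radius $\delta$
about $f^k(z)$. Let $N_\delta(z,n)$ be the number of such times in $[1,n]$.
Given a compact subset of $\CC\setminus P$, all visits to it are
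$\delta$-conical for some $\delta>0$.

\begin{theo}\label{theo:1}
For every $\Lambda$ and $\delta>0$ there is $C$ such that for all $n$
\[ \int_J N_\delta(z,n)\,d\sigma(z)\leq C\,2^{\ls n}. \]
For almost every $z\in J$ we have $N_\delta(z,n)=O\big((\ls n)^2\,2^{\ls n}\big)$.
If $f$ is Misiurewicz and $\delta$ is small, then there is $c>0$ such that for
almost every $z$ and all large $n$
\[ N_\delta(z,n)\geq c\,(\ls n)^{-2}\,2^{\ls n}. \]
\end{theo}

For a Misiurewicz map $P$ has area zero, so the theorem of \cite{KS,DS}
amounts to the estimate $o(n)$ for the number of visits to compact sets off $P$.

Let $\|Df^n(z)\|=|(f^n)'(z)|(1+|z|^2)/(1+|f^n(z)|^2)$. Dobbs
\cite[Theorem 2]{D2} showed that for Misiurewicz maps the upper exponent of
this quantity is $0$ almost everywhere, although the Euclidean one is
$+\infty$. He conjectured that the spherical upper exponent vanishes almost
everywhere throughout the family \cite[Conjecture 1]{D2}.

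\begin{theo}\label{theo:2}
For every $\Lambda$ and almost every $z\in\CC$,
\[ \limsup_{n\to\infty}\frac1n\log\|Df^n(z)\|\leq 0 . \]
Equality holds almost everywhere if almost every orbit is dense and
$P\neq\CC$. For $\Lambda=1$ the left-hand side is $-\infty$ on a set of
positive area.
\end{theo}

Thus the conjecture is true as an inequality. As an equality it can fail, even
when $J=\CC$.

Suppose now that $a_n\to\infty$. Lyubich \cite{L} and Rees \cite{R} found that
for $e^z$ almost every orbit accumulates only on $P\cup\{\infty\}$. Hemke
\cite{H} obtained the same conclusion when
$|a_{n+1}|\geq\exp(|a_n|^\epsilon)$ for large $n$, so that $|a_n|$ is a tower
of height about $n$. In the other direction, Cui and Wang \cite{CW}
constructed ergodic maps with $a_n\to\infty$ as limits of post-singularly
finite ones. We locate the transition between these two kinds of behavior.

\begin{theo}\label{theo:3}
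Suppose that $a_n\to\infty$.
\begin{itemize}
\item[(a)] If $\limsup\,(\ls n-\ls|a_n|)<1$, then
$\omega(z)\subset P\cup\{\infty\}$ for almost every $z$. This holds in
particular if $|a_n|\geq n^\epsilon$ for some $\epsilon>0$ and all large $n$.
\item[(b)] If $|a_n|\leq(\log n)^C$ for some $C$ and all large $n$, then $f$
is ergodic with respect to $\lambda$ and almost every orbit is dense. This
holds in particular if $\liminf\,(\ls n-\ls|a_n|)>1$.
\end{itemize}
\end{theo}

Both cases occur. By the classification of escaping parameters \cite{FRS}, one
can have $|a_n|\asymp\varphi(n)$ for any sequence increasing to infinity with
$\varphi(n+1)\leq2\varphi(n)$: take the endpoint of the parameter ray with
address $(\lfloor\varphi(n)\rfloor)$. This remark is not used below.

The proofs regard $\ls|\Re z|$ as a random walk. A point far to the right
climbs one level and stays on the right with probability $1/2$. Such climbing
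is the basis of \cite{KS,DS} and goes back to \cite{L,R,M}. A point far to the
left is sent near $0$ and follows the singular orbit until it is released. For
$e^z$ it is released at a high level \cite{L,R}. Our main observation is that a
finite-time form of this holds for {\em every} parameter: a point of high level
is most likely either released at a high level, or not released for a long
time (Proposition~\ref{prop:stuck}). In Theorem~\ref{theo:3}, a passage near
$0$ costs about $\ls n-\ls|a_n|$ levels, so the drift of the walk changes sign
when this number equals $1$.

We use the following known results.

\begin{fact}\label{fa:1}
If an open set $U$ meets $J$, then $f^n(U)$ contains any given compact subset
of $\CC\setminus\{0\}$ for all large $n$. The points which escape to $\infty$
form a set of area zero, and $J=\CC$ if $a_n\to\infty$ \cite{EL}.
\end{fact}

\begin{fact}[\cite{Bo}]\label{fa:2}
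Either $\omega(z)\subset P\cup\{\infty\}$ for almost every $z\in J$, or $J=\CC$,
$f$ is ergodic with respect to $\lambda$ and almost every orbit is dense.
\end{fact}

\begin{fact}\label{fa:3}
Let $f$ be Misiurewicz. The area of the set of points which stay in a given disk
for $T$ steps decays exponentially in $T$ (\cite{GKS}, see
\cite[Section 3]{D2}). There is a conservative ergodic $\sigma$-finite
invariant measure $\mu$, equivalent to $\lambda$, whose density is locally
bounded off $P$ \cite{KU,DS,D1}.
\end{fact}

\section{Proofs}
Constants, including those in $O(\cdot)$, may depend on $\Lambda$. The
derivative of $\ls$ at $x\geq1$ is at most $1/x$. Hence, if for some fixed $m$
the $m$-fold logarithms of large numbers $x$ and $y$ differ by $O(1)$, then
\begin{equation}\label{equ:ls}
\ls y=\ls x+O\big((\ls x)^{-10}\big).
\end{equation}
This applies, for instance, to $y=x^C$ and $y=\exp(c\sqrt{\log x})$.

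Squares are open and parallel to the axes. A {\em basic square} $Q$ has side
$2\pi$, and $z_Q$ is its center. Put $D_j=(f^j)'(0)=a_1\cdots a_j$, $D_0=1$, and
\[ L_j(z)=\log|D_jf(z)|=\Re z+\log|\Lambda D_j| . \]

\begin{lem}\label{lem:lin}
There is $\eta_0>0$ with the following property. Let $Q$ be a basic square,
$j\geq0$ and $\eta=\sum_{i<j}e^{L_i(z_Q)}\leq\eta_0$. Then for $z\in Q$ and
$0\leq i\leq j$,
\[ f^{i+1}(z)-a_i=D_if(z)(1+O(\eta)),\qquad
   (f^{i+1})'(z)=D_if(z)(1+O(\eta)), \]
and the error terms are less than $1/2$ in modulus. The map $F=f^{j+1}$ is
univalent on $Q$. If $t=e^{L_j(z_Q)}$ and $\beta\geq0$, each of the two sets
$\{\pm\Re(F-a_j)>\beta t\}$ fills a proportion at least $1/2-O(\eta+\beta)$
of $Q$.
\end{lem}
\begin{proof}
Let $|u|\leq e^\pi|f(z_Q)|$ and $u_i=f^i(u)-a_i$. Then
\[ u_{i+1}=a_{i+1}(e^{u_i}-1),\qquad (f^{i+1})'(u)=a_{i+1}e^{u_i}(f^i)'(u). \]
By induction, $u_i/(uD_i)$ and $(f^i)'(u)/D_i$ are both
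$1+O(\sum_{l<i}|uD_l|)$, which gives the two formulas. As $(f^j)'/D_j$ has
positive real part, $f^j$ is univalent on this disk of values of $u$. So $F$ is
univalent on $Q$. Finally, $|D_jf|\geq e^{-\pi}t$ on $Q$, and the argument of
$D_jf$ is uniformly distributed there.
\end{proof}

For a square $S$ of side $s$, let $\widehat S$ be its $s^2$-neighborhood.

\begin{lem}\label{lem:cut}
Let $F$ be univalent on a square $Q$ of side $q$, with $q|F'|\geq t$. Tile the
plane by squares so that those which meet $F(Q)$ have sides in $[2\pi,s]$. Then
the preimages of the tiles $S$ with $\widehat S\subset F(Q)$ fill all but a
proportion $O(s^2/t)$ of $Q$.
\end{lem}
\begin{proof}
If $z\in Q$ is at distance at least $8s^2q/t$ from $\partial Q$, then $F(Q)$
contains $D(F(z),2s^2)$ by Koebe's one-quarter theorem.
\end{proof}

\paragraph{\bf Cells and rounds.}
Let $S$ be a square whose side $s$ is a multiple of $2\pi$. A {\em cell of
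order $n$ over $S$} is the image of $S$ under a branch of $f^{-n}$ defined on
$\widehat S$. The square itself is a cell of order $0$. By Koebe's theorem, the
distortion of $f^n$ on a cell is $1+O(1/s)$.

A {\em round} refines a cell as follows. Split $S$ into basic squares, and
possibly discard some. For each remaining $Q$ choose an iterate $F$ of $f$ and a
tiling whose sides are multiples of $2\pi$, and keep the tiles given by
Lemma~\ref{lem:cut}. Their preimages under $F\circ f^n$ are disjoint cells inside
the old one. The points which lie in none of them are {\em lost}. When a point is
chosen at random in the initial square, conditional probabilities in a round
agree with proportions of $S$ up to a factor $1+O(1/s)$.

\subsection{Conical times}

\begin{prop}\label{prop:stuck}
Let $N$ be large and let $V$ be a cell of order $n$ over a square of side
$s\geq N^6$. All $z\in V$, except for a proportion $O(1/N)$, have the following
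property. For every $k$ with $n<k\leq n+N$, either
$|f^k(z)|\geq ce^{\sqrt s}$, or
$|(f^{k-l})'(f^l(z))|\leq Ce^{-\sqrt s}$ for some $n\leq l<k$.
\end{prop}
\begin{proof}
We use rounds in which all tiles have side $s$. Discard $Q$ if
$|L_j(z_Q)|\leq\sqrt s$ for some $j\leq N$. These squares lie in $N+1$ vertical
strips of width $O(\sqrt s)$, so their proportion is $O(N/\sqrt s)=O(N^{-2})$.

If $L_j(z_Q)<-\sqrt s$ for all $j\leq N$, then by Lemma~\ref{lem:lin} the
second alternative holds for the next $N$ iterates, and we are done with $Q$.

Otherwise let $j\leq N$ be the first index with $L_j(z_Q)>\sqrt s$, and take
$F=f^{j+1}$. Lemma~\ref{lem:lin} applies with $\eta\leq Ne^{-\sqrt s}$. It gives
the second alternative for the next $j$ iterates. It gives the first one for the
iterate after that, since $F=(f^{j+1})'/(f^j)'$. The loss in
Lemma~\ref{lem:cut} is $O(s^2e^{-\sqrt s})=O(N^{-2})$.

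At most $N$ rounds are needed, so the total loss is $O(1/N)$.
\end{proof}

Fix a disk $B$ which meets $J$, and let $2B$ be the concentric disk of twice the
radius. Call $k$ a {\em $B$-time} of $z$ if $z\in g(B)$ for a branch $g$ of
$f^{-k}$ defined on $2B$. In that case $k-l$ is a $B$-time of $f^l(z)$ for each
$l\leq k$. For $k\geq1$ the set $g(2B)$ contains no two points which differ by
$2\pi i$. So Koebe's theorem gives
\begin{equation}\label{equ:B}
|g'|\leq C_B\quad\text{on } B .
\end{equation}

\begin{lem}\label{lem:E}
There are $n_0$ and $c>0$ such that for every large $N$ some set $E\subset B$
with $\lambda(E)\geq c\,2^{-\ls N}$ consists of points with no $B$-time in
$(n_0,N]$.
\end{lem}
\begin{proof}
Take $y_0$ large, so that in particular $B\subset\{\Re z<y_0\}$. Put
$y_{i+1}=e^{y_i/3}$ and $s_i=2\pi\lceil y_i\rceil$. Start from a square $S_0$
of side $s_0$ in $\{\Re z\geq y_0\}$. Given a square of side $s_i$ in
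$\{\Re z\geq y_i\}$, make a round with $F=f$ and tiles of side $s_{i+1}$. Keep
only the tiles contained in $\{\Re z\geq y_{i+1}\}$. By Lemmas~\ref{lem:lin}
and~\ref{lem:cut}, a point is kept with conditional probability at least
$1/2-O(1/y_i)$. Since $\sum 1/y_i<\infty$, a proportion at least $c2^{-k}$ of
$S_0$ survives $k$ rounds.

By~(\ref{equ:ls}), $\ls y_k\geq k-O(1)$. So $s_k\geq N^6$ for some
$k\leq\ls N+O(1)$. Apply Proposition~\ref{prop:stuck} to the cells of order
$k$. We get a set $E_0\subset S_0$ of area at least $c\,2^{-\ls N}$. Its points
have no $B$-time up to $k$, by the choice of $y_0$. They have none in $(k,k+N]$,
because $B$ is bounded and~(\ref{equ:B}) holds.

By Fact~\ref{fa:1}, $f^{n_0}(B)\supset S_0$ for some $n_0$. As $f^{n_0}$ is
Lipschitz on $B$, the set $E=B\cap f^{-n_0}(E_0)$ is as required.
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{theo:1}, upper bounds.}
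Let $X_k$ be the set of points for which $k$ is a $B$-time, and
$Y_k=X_k\cap f^{-k}(E)$. If $z\in Y_l\cap Y_k$ with $l<k\leq N$, then $k-l$ is a
$B$-time of a point of $E$, so $k-l\leq n_0$. Hence no point belongs to more
than $n_0+1$ of the sets $Y_1,\dots,Y_N$.

The set $X_k$ is a disjoint union of sets $g(B)$. They have bounded diameters
by~(\ref{equ:B}), so the spherical density varies on each of them by a bounded
factor. By bounded distortion, $\sigma(X_k)\leq C\sigma(Y_k)/\lambda(E)$. Therefore
\[ \sum_{k=1}^N\sigma(X_k)\leq C\,2^{\ls N}. \]

At a $\delta$-conical time, $f^k(z)$ is at spherical distance at least $\delta$
from $\infty$. So there are finitely many disks $B$ meeting $J$ such that every
$\delta$-conical time of a point of $J$ is a $B$-time for one of them. This
proves the integral estimate.

Let $m_k$ be the least integer with $\ls m_k\geq k$. The set of $z\in J$ with
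$N_\delta(z,m_k)>k^22^k$ has measure $O(k^{-2})$. The Borel--Cantelli lemma gives
the pointwise estimate.\qed

\begin{lem}\label{lem:up}
Let $y_0$ be large and let $Q$ be a basic square whose left side lies on
$\Re z=y\geq y_0$. The proportion of $z\in Q$ with $\Re f^i(z)\geq y_0+2\pi$ for
$1\leq i\leq k$ is at most $2^{-k}(1+e^{-y/3})$.
\end{lem}
\begin{proof}
This is clear for $k=0$. Assume it for $k$. The map $f$ carries the normalized
area of $Q$ to the measure with density $(2\pi|w|)^{-2}$ on an annulus with radii
comparable to $e^y$. Cover the part of the annulus where $\Re w\geq y_0+2\pi$ by
basic squares from a grid. Weight each square by its area times the maximum of
the density on it. The total weight is at most $1/2+O(e^{-y})$, and the squares
not contained in $\{\Re w\geq e^{y/2}\}$ have weight $O(e^{-y/2})$. So the
proportion for $k+1$ is at most
$2^{-k}(1/2+O(e^{-y/2}))\leq2^{-k-1}(1+e^{-y/3})$.
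\end{proof}

\paragraph{\bf Proof of Theorem~\ref{theo:1}, lower bound.}
Let $f$ be Misiurewicz. Put $M=|\Lambda|e^{y_0+2\pi}$, with $y_0$ so large that
$P\subset D(0,M)$, and $W=\{M\leq|z|\leq|\Lambda|e^M\}$. An orbit which leaves
$D(0,M)$ lands in $W$. Visits to $W$ are $\delta$-conical for small $\delta$.

For $w\in W$ let $l$ be the first time with $|f^l(w)|<M$. By
Lemma~\ref{lem:up}, the points with $l>k$ have area $O(2^{-k})$. For the others,
the iterates up to time $l$ have moduli in $[1/R,R]$, where we can choose
$R=R_k\geq2^k$ with $\ls R\leq k+O(1)$. On the set of points with a given
$l\leq k$, the map $f^l$ is at most $R^l$-to-one and $|(f^l)'|\geq1/R$. By
Fact~\ref{fa:3}, the points which then stay in $D(0,M)$ for $R^2$ steps have area
at most $CkR^{k+2}e^{-cR^2}=O(2^{-k})$.

Thus the set $Z_k\subset W$ where the first return time exceeds $2R_k^2$ satisfies
$\mu(Z_k)=O(2^{-k})$. The first return map preserves $\mu|_W$. So the points of
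$W$ which meet $Z_k$ during their first $\lceil2^k/k^2\rceil$ visits have
measure $O(k^{-2})$. It follows that almost every point of $W$ makes at least
$2^k/k^2$ returns by time $R_k^3$, for all large $k$. Given $n$, we have
$R_k^3\leq n/2$ for some $k\geq\ls n-O(1)$. Almost every orbit enters $W$, and
the lower bound follows.\qed

\subsection{Lyapunov exponents}
Fix $0<\chi<1$. Write $z_n=f^n(z)$ and $\ell_n=\log|(f^n)'(z)|$. Call $n\geq1$ a
{\em record} of $z$ if the {\em jump}
\[ v_n=(\ell_n-\chi n)-\max_{0\leq k<n}(\ell_k-\chi k) \]
is positive. Records are hyperbolic times in the sense of Pliss and Alves. At a
record, $\ell_n-\ell_k\geq v_n+\chi(n-k)$ for all $k<n$. In particular
$|z_n|\geq e^{v_n}$.

\begin{lem}\label{lem:rec}
There is $b=b(\chi)\in(0,1)$ such that at each record $n$, the branch of $f^{-n}$
which sends $z_n$ to $z$ is defined on $D(z_n,be^{v_n})$. On this disk the modulus
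of its derivative is within a factor $2$ of $e^{-\ell_n}$.
\end{lem}
\begin{proof}
Let $g_i$ be the branch of $f^{-i}$ which sends $z_n$ to $z_{n-i}$, so that
$g_{i+1}'=g_i'/g_i$. Suppose that $i<n$, that $g_i$ is defined on the disk and
that $|g_i'|\leq2|g_i'(z_n)|$ there. Then
\[ |g_i/z_{n-i}-1|\leq2be^{v_n}|g_{i+1}'(z_n)|\leq2be^{-\chi(i+1)} . \]
For small $b$ it follows that $g_i$ omits $0$, so $g_{i+1}$ is defined. Moreover
$g_{i+1}'/g_{i+1}'(z_n)=\prod_{l\leq i}z_{n-l}/g_l$ has modulus in $[1/2,2]$.
The lemma follows by induction.
\end{proof}

Let $q_0$ be a large integer, depending on $\chi$, and put $\tau_n=e^{v_n/4}$. A
record $n$ is {\em resonant} if $v_n\geq q_0$ and $|L_j(z_n)|\leq\tau_n^2$ for
some $0\leq j\leq\tau_n$.

\begin{lem}\label{lem:res}
For almost every $z$ and all large $N$, the jumps at the resonant records in
$[1,N]$ add up to at most $\chi N$.
\end{lem}
\begin{proof}
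Fix a unit disk, times $n_1<\dots<n_p\leq N$ and integers
$q_1,\dots,q_p\geq q_0$. Let $Z$ be the set of points of the disk for which each
$n_i$ is a resonant record with $\lfloor v_{n_i}\rfloor=q_i$. For $z\in Z$ put
$r_i(z)=e^{-\ell_{n_i}}$ and $R_i(z)=e^{v_{n_i}}r_i(z)$. Define
\[ U_i=\bigcup_{z\in Z}D(z,R_i(z)),\qquad U_i'=\bigcup_{z\in Z}D(z,r_i(z)). \]
We have $R_1\leq1$ and $R_{i+1}\leq r_i$, so $U_{i+1}\subset U_i'$. We claim that
\begin{equation}\label{equ:U}
\lambda(U_i')\leq Ce^{-q_i/4}\lambda(U_i),
\end{equation}
with $C$ depending only on $\chi$.

By Vitali's lemma, there are disjoint disks $D(z,bR_i(z)/40)$, $z\in Z$, such that
the disks $D(z,bR_i(z)/8)$ cover $Z$. Fix one of these centers $z$. By
Lemma~\ref{lem:rec} and Koebe's theorem, $f^{n_i}$ maps $\Delta=D(z,bR_i(z)/4)$
univalently into a disk of radius $e^{q_i+1}$, with derivative within a factor $2$
of $1/r_i(z)$.

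Let $z'\in Z\cap D(z,bR_i(z)/8)$. Then $r_i(z')\leq2r_i(z)$. Since $q_0$ is large,
$D(z',r_i(z'))$ lies in $\Delta$. Its image is within distance $4$ of
$f^{n_i}(z')$, hence in one of the vertical strips
\[ |L_j|\leq e^{(q_i+1)/2}+4,\qquad 0\leq j\leq e^{(q_i+1)/4}. \]
These strips meet a disk of radius $e^{q_i+1}$ in area $O(e^{7q_i/4})$. So the
disks $D(z',r_i(z'))$ together cover area at most $Ce^{-q_i/4}R_i(z)^2$. Summing
over the centers gives~(\ref{equ:U}).

Consequently $\lambda(Z)\leq4\pi\prod_iCe^{-q_i/4}$. If the resonant jumps up to
time $N$ add up to more than $\chi N$, then the point lies in some $Z$ with
$\sum q_i\geq\chi N/2$. The total area of these sets is at most
\[ 4\pi e^{-\chi N/16}\Big(1+C\sum_{q\geq q_0}e^{-q/8}\Big)^N
   \leq4\pi e^{-\chi N/32} \]
if $q_0$ is large. Now apply the Borel--Cantelli lemma.
\end{proof}

\begin{lem}\label{lem:types}
There is $\delta>0$ such that every record $n$ has one of the following
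properties:
\begin{itemize}
\item[(i)] there is a next record, and its jump is at least $2v_n$;
\item[(ii)] there is no record in $(n,n+v_n/\chi]$;
\item[(iii)] $n$ is resonant;
\item[(iv)] $v_n<q_0$ and $n+1$ is a $\delta$-conical time.
\end{itemize}
Moreover, if $v_n\geq q_0$, $n$ is not resonant, $n<m\leq n+v_n/\chi$ and there is
no record in $(n,m]$, then $\ell_m\leq\ell_n-2v_n$.
\end{lem}
\begin{proof}
Suppose that $v_n\geq q_0$ and $n$ is not resonant. Since $q_0$ is large,
$\tau_n\geq v_n/\chi$. As long as $i\leq\tau_n$ and
$L_0(z_n),\dots,L_i(z_n)<-\tau_n^2$, Lemma~\ref{lem:lin} gives
\[ \ell_{n+i+1}\leq\ell_n-\tau_n^2+1\leq\ell_n-2v_n, \]
so $n+i+1$ is not a record. If this goes on for all $i\leq\tau_n$, we get (ii).
Otherwise there is a first $j\leq\tau_n$ with $L_j(z_n)>\tau_n^2$. Then $n+j+1$ is
the next record, and its jump is at least $\tau_n^2-1-\chi(\tau_n+1)\geq2v_n$. We
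have also proved the last assertion.

Suppose that $v_n<q_0$, and take $X$ large in terms of $q_0$ and $\chi$. If
$\Re z_n>X$, then $n+1$ is a record with jump $\log|z_{n+1}|-\chi\geq2q_0$. If
$\Re z_n<-X$, then Lemma~\ref{lem:lin} gives (ii). If $|\Re z_n|\leq X$, then $f$
maps $D(z_n,b)$ univalently over a spherical disk of definite radius about
$z_{n+1}$, and Lemma~\ref{lem:rec} gives (iv).
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{theo:2}.}
At a point of the Fatou set, $\|Df^n(z)\|$ is bounded by normality. Let $z\in J$
satisfy Lemma~\ref{lem:res} and $N_\delta(z,n)=o(n)$. By Theorem~\ref{theo:1},
almost every point of $J$ does so.

Let $n$ be large. If there is no record up to $n$, then $\ell_n\leq\chi n$.
Otherwise let $m$ be the last one. Then $\ell_m-\chi m$ is the sum of all jumps up
to $m$. Cut the sequence of records into blocks, ending a block at $m$ and at
each record which fails (i). The jumps in a block add up to at most twice the last
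one.

The records before $m$ with property (ii) have total jump at most $\chi n$. The
same is true of the resonant records, and those with property (iv) contribute
$o(n)$. Hence $\ell_m\leq\chi m+4\chi n+2v_m+o(n)$. As
$\ell_n\leq\ell_m+\chi(n-m)$, we obtain
\[ \max(\ell_m,\ell_n)\leq5\chi n+2v_m+o(n). \]

If $v_m<q_0$, or $m$ is resonant, or $n-m>v_m/\chi$, then $v_m\leq\chi n$. In the
remaining case the term $2v_m$ cancels. Indeed, if $n>m$ then
$\ell_n\leq\ell_m-2v_m$ by Lemma~\ref{lem:types}, and if $n=m$ then
$\log(1+|z_n|^2)\geq2v_m$. In all cases $\log\|Df^n(z)\|\leq7\chi n+o(n)$. Letting
$\chi\to0$ proves the inequality.

If $P\neq\CC$, a dense orbit has infinitely many $B$-times for a small disk $B$
away from $P$. By~(\ref{equ:B}), $\|Df^n(z)\|$ is bounded below at these times.
This gives the equality.

Finally let $\Lambda=1$, and start from a square of large side $s_0$. Consider a
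cell of order $n$, over a square of side $s$, on which $|(f^n)'|\leq s^4$. Discard
$Q$ if $|L_j(z_Q)|\leq\sqrt s$ for some $j$. The numbers
$\log D_j=a_0+\dots+a_{j-1}$ grow faster than geometrically, so the proportion
discarded is $O(s^{-1/2}\log s)$. For any other $Q$ let $j$ be the first index with
$t=e^{L_j(z_Q)}>e^{\sqrt s}$. Take $F=f^{j+1}$ and tiles of side
$s'=2\pi\lceil t^{1/3}\rceil$. The loss is $O(t^{-1/3})$, and the derivative on the
new cells is at most $Cs^4t\leq(s')^4$. So the construction can be repeated. The
losses have a small sum, and a set of positive area survives all rounds.

By Lemma~\ref{lem:lin}, $|F|=|(f^{j+1})'/(f^j)'|\geq ct$, and the spherical
derivative is at most $Cs^4e^{-\sqrt s}$ at all times $n+1,\dots,n+j+1$. On the
initial square $|f^n|\leq a_{n+n_1}$ for some fixed $n_1$, so $j\leq n+n_1+2$. Thus
the $k$-th round ends by time $O(2^k)$, while its side $s$ grows like a tower in
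$k$. The exponent of every surviving point is $-\infty$.\qed

\subsection{Escaping singular value}
From now on $a_n\to\infty$. Then $\Re a_n=\log|a_{n+1}/\Lambda|\to+\infty$, the set
$P$ is discrete, and $|D_n|$ is eventually increasing and grows faster than
geometrically. In particular
\begin{equation}\label{equ:geo}
\sum_{i<j}e^{L_i}\leq C\max_{i<j}e^{L_i}.
\end{equation}

\paragraph{\bf Proof of Theorem~\ref{theo:3}(a).}
Choose $\theta\in(0,1)$ with $\ls|a_n|\geq\ls n-\theta$ for large $n$. The
{\em level} of a square of side $s$ is $k=\ls s$. Call the square {\em favorable}
if it lies in $\{\Re z\geq\sqrt s\}$. We describe a round for large $k$.

For a favorable square put $d=\sqrt s/2$ and $j=0$, so that $L_0>d$. For any other
square put
\[ G=\min_{i\geq s^{1/4}}\log|a_i|,\qquad d=\min(\sqrt G,s^{1/4}), \]
and discard $Q$ if $|L_i(z_Q)|\leq d$ for some $i$. The numbers $\log|D_i|$,
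$i\geq s^{1/4}$, are $G$-separated. So the proportion discarded is
$O(ds^{-3/4}+d/G)=O(1/d)$. For each remaining $Q$ let $j$ be the first index with
$L_j(z_Q)>d$.

In both cases take $F=f^{j+1}$ and tiles of side $s'=2\pi\lceil e^{d/4}\rceil$.
By~(\ref{equ:geo}), Lemma~\ref{lem:lin} applies with $\eta=O(e^{-d})$ and $t>e^d$.
Fix $\epsilon>0$. For large $k$ the round has three properties.
\begin{itemize}
\item The new level is at least $k+1-\epsilon$ if the old square is favorable, and
at least $k-\theta-\epsilon$ otherwise. This follows from~(\ref{equ:ls}) and
$\ls e^G\geq\ls s^{1/4}-\theta$.
\item A point is lost with probability $O(1/d)$. This is at most $k^{-2}$, because
$\ls d\geq k-3$.
\item The new square is unfavorable with probability at most $1/2+\epsilon$. To see
this, use Lemma~\ref{lem:lin} with $\beta=t^{-1/2}$, noting that $\Re a_j$ is
bounded below and $\sqrt t$ is much larger than $s'$.
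\end{itemize}

Take $\epsilon$ so small that the random walk with steps $1-\epsilon$ and
$-\theta-\epsilon$, of probabilities $1/2-\epsilon$ and $1/2+\epsilon$, has positive
mean $2\gamma$. There is $C_0$ such that, with probability at least $3/4$, its
$i$-th partial sum is at least $\gamma i-C_0$ for all $i$.

Start from a favorable square of large level $k_0$. Stop when the point is lost,
or when its level after $i$ rounds is less than $k_0+\gamma i-C_0$. Up to that
moment the increments of the level stochastically dominate those of the walk. So
the second kind of stop has probability at most $1/4$. The first kind has
probability at most $\sum_i(k_0+\gamma i-C_0)^{-2}\leq1/4$.

Hence a set of positive area is never stopped, and along its orbits $d\to\infty$.
At the end of a round the orbit has modulus at least $ce^d$. Inside a round it is
within $O(e^{-d})$ of $P$, by Lemma~\ref{lem:lin}. These orbits are not dense, and
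Fact~\ref{fa:2} completes the proof.\qed

\medskip
For part (b) we fix one tiling. Cut each of the half-planes $\pm\Re z>0$ into
consecutive vertical strips. A strip at distance $x$ from the imaginary axis is
given width $2\pi\lceil\kappa^{10}\rceil$, where $\kappa=6+\ls x$. Cut each strip
into squares, which we call {\em tiles}. The {\em height} of a tile is
\[ h=\kappa\ \text{ on the right},\qquad h=\kappa-2+\kappa^{-3}\ \text{ on the left}. \]
Always $h\geq4$.

\begin{prop}\label{prop:rec}
Suppose that $a_n\to\infty$ and $|a_n|\leq(\log n)^C$ for large $n$. There is
$\kappa_0$ such that at least half of the area of every tile is filled by disjoint
cells over tiles with $\kappa\leq\kappa_0$.
\end{prop}
\begin{proof}
We construct a supermartingale, as in the Foster--Lamperti test for recurrence.
For $K$ large put
\[ \psi(h)=\frac14-\frac1h+\frac hK . \]
This is increasing and non-negative for $h\geq4$. Give the value $\psi(h)$ to a cell
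over a tile of height $h$, and the value $1$ to lost points. Consider a tile with
$\kappa>\kappa_0$ and $h<K$, where $\kappa_0$ is large and independent of $K$. We
define a round which lowers the expected value by at least $\kappa^{-5}/4$.

All values in this round will be at most $2$. So it is enough to discard a
proportion $O(\kappa^{-9})$ of the basic squares and to show that, on each other
$Q$, the mean of the new value is at most
\begin{equation}\label{equ:mean}
\psi(h)-\tfrac12\kappa^{-5}+O(\kappa^{-9}).
\end{equation}
Primes will refer to the new tile. Put $x=|\Re z_Q|$ and $d=40\log\kappa$. Call
$Q$ {\em regular} if there is $j$ with $L_j(z_Q)>d$ and $L_i(z_Q)<-d$ for all $i<j$.

\smallskip
{\em Regular squares.} Take $F=f^{j+1}$. In Lemma~\ref{lem:lin} we have
$\eta=O(\kappa^{-40})$ and $t>\kappa^{40}$. In a right tile every $Q$ is regular
with $j=0$, and $|F|\leq Ce^x$. In a left tile $j\geq1$ and $L_{j-1}(z_Q)<0$. This
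gives $j=O(x)$ and $t\leq|a_j|$, so the hypothesis yields
\[ |F|\leq(\log x)^{C'},\qquad |\Re a_j|\leq C'\log\log x . \]
In both cases $\kappa'\leq h+1+O(\kappa^{-10})$ by~(\ref{equ:ls}), and the loss in
Lemma~\ref{lem:cut} is $O(\kappa^{-20})$.

Suppose that $\Re a_j\leq\kappa^{-10}t$, as is always the case in a right tile. By
Lemma~\ref{lem:lin}, a proportion at least $1/2-O(\kappa^{-10})$ of $Q$ goes to the
left half-plane, where $h'\leq h-1+O(\kappa^{-3})$. Near $h$ the derivative of
$\psi$ is $O(1/\kappa)$. So the mean is at most
\[ \tfrac12\psi(h+1)+\tfrac12\psi(h-1)+O(\kappa^{-4})
   \leq\psi(h)-h^{-3}+O(\kappa^{-4}), \]
which implies~(\ref{equ:mean}).

Suppose instead that $\Re a_j>\kappa^{-10}t$. Then the tile is on the left, and
$|\Re F|\leq C\kappa^{10}\log\log x$ on $Q$. By~(\ref{equ:ls}),
\[ h'\leq\kappa'\leq\kappa-2+O(\kappa^{-10})\leq h-\tfrac12\kappa^{-3}, \]
and~(\ref{equ:mean}) follows again.

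\smallskip
{\em Other squares.} Now the tile is on the left and $|L_i(z_Q)|\leq d$ for some
$i$. Let $j$ be the first index with $t=e^{L_j(z_Q)}\geq c_0$. The constant
$c_0\in(0,1)$ is chosen, using~(\ref{equ:geo}), so that Lemma~\ref{lem:lin} applies
to $F=f^{j+1}$. Every index $i$ with $L_i(z_Q)\geq-d$ is large when $\kappa$ is
large, so the sequence $L_i(z_Q)$ increases from that index on. Hence
$|L_j(z_Q)|\leq d$ or $|L_{j-1}(z_Q)|\leq d$. Also $\rho=\Re a_j$ is large.

Discard $Q$ if $\log|a_j|>\kappa^{10}$. In that case $\Re z_Q$ is within $d$ of an
endpoint of the interval $(-\log|\Lambda D_j|,-\log|\Lambda D_{j-1}|)$. Such
intervals are disjoint and longer than $\kappa^{10}$. So the proportion discarded
is $O(d\kappa^{-10})=O(\kappa^{-9})$.

For the remaining squares, $t$ and $\rho$ are at most $\exp(\kappa^{10})$. If
$t\geq\rho/100$, then $|\Re F|\leq T:=Ct$, and we apply Lemma~\ref{lem:cut} to $F$.
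If $t<\rho/100$, then $\rho/2\leq\Re F\leq2\rho$ and $|F'|\leq\rho/2$. In this case
divide $Q$ into equal squares of side between $1/(2\rho)$ and $1/\rho$. On each of
them $f\circ F$ is univalent, $|(f\circ F)'|\geq ce^{\rho/2}$ and
$|f\circ F|\leq T:=|\Lambda|e^{2\rho}$. Apply Lemma~\ref{lem:cut} to $f\circ F$ on
these squares.

In both cases $T$ is large, the loss is at most $T^{-1/5}$, and
$h'\leq\kappa_T:=6+\ls T\leq\kappa/4$. The mean is therefore at most
\[ \psi(\kappa_T)+T^{-1/5}\leq\frac14-\frac1{2\kappa_T}+\frac hK
   \leq\psi(h)-\frac1{2\kappa}. \]
This proves~(\ref{equ:mean}) in all cases.

\smallskip
Now start from a tile of height $h_0$ and take $K\geq4h_0$. Repeat the rounds until
the point is lost, or $h\geq K$, or $\kappa\leq\kappa_0$. Each round lowers the
expected value by at least $(K+2)^{-5}/4$, so the process stops almost surely. The
first two outcomes have value at least $1$. Their total probability is thus at most
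$\psi(h_0)\leq1/2$.
\end{proof}

\paragraph{\bf Proof of Theorem~\ref{theo:3}(b).}
The tiles with $\kappa\leq\kappa_0$ are mapped by $f$ into a compact annulus. Remove
from it small open disks about its finitely many points of $P$. We obtain a compact
set $A$, disjoint from $P$, which receives at least half of the area of each such
tile. By Proposition~\ref{prop:rec} and bounded distortion, there is $c_1>0$ such
that a proportion at least $c_1$ of {\em every} tile consists of points whose orbits
meet $A$.

Suppose that the first alternative of Fact~\ref{fa:2} holds. Then almost every
orbit meets $A$ finitely often. So the forward invariant set $Y$ of points which
never meet $A$ has positive area. By Fact~\ref{fa:1}, we can take a density point
$z\in Y$ which does not escape and has $\omega(z)\subset P\cup\{\infty\}$.

Let $i$ be minimal with $a_i\in\omega(z)$, and consider times $n$ along which
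$z_{n+1}\to a_i$. Then $\Re z_n$ is bounded above. A finite limit point of these
$z_n$ would have to be $a_{i-1}$, contrary to the choice of $i$. So
$z_n\to\infty$. Since $\Re a_m\to+\infty$, the numbers
$r_n=\frac12\,{\rm dist}(z_n,P)$ tend to infinity, and $|\Re z_n|=O(r_n)$. The tiles
which meet $D(z_n,r_n)$ thus have sides $o(r_n)$. Hence, for large $n$, a proportion
at least $c_1/2$ of this disk lies outside $Y$.

The branch of $f^{-n}$ which sends $z_n$ to $z$ is defined on $D(z_n,2r_n)$, so it
has bounded distortion on $D(z_n,r_n)$. The images of these disks shrink to $z$.
Otherwise infinitely many iterates would omit $a_1$ on a fixed neighborhood of $z$,
against Fact~\ref{fa:1}. So $z$ is not a density point of $Y$. This contradiction
shows that the second alternative of Fact~\ref{fa:2} holds.\qed

\begin{thebibliography}{GKS}

\bibitem[Bo]{Bo} H. Bock, {\em On the dynamics of entire functions on the Julia
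set}, Results Math. 30 (1996).

\bibitem[CW]{CW} W. Cui, J. Wang, {\em Ergodic exponential maps with escaping
singular behaviours}, arXiv:2308.10565.

\bibitem[D1]{D1} N. Dobbs, {\em Nice sets and invariant densities in complex
dynamics}, Math. Proc. Cambridge Philos. Soc. 150 (2011).

\bibitem[D2]{D2} N. Dobbs, {\em Perturbing Misiurewicz parameters in the
exponential family}, Comm. Math. Phys. 335 (2015); arXiv:1206.6688.

\bibitem[DS]{DS} N. Dobbs, B. Skorulski, {\em Non-existence of absolutely
continuous invariant probabilities for exponential maps}, Fund. Math. 198 (2008).

\bibitem[EL]{EL} A. Eremenko, M. Lyubich, {\em Dynamical properties of some classes
of entire functions}, Ann. Inst. Fourier 42 (1992).

\bibitem[FRS]{FRS} M. F\"orster, L. Rempe, D. Schleicher, {\em Classification of
escaping exponential maps}, Proc. Amer. Math. Soc. 136 (2008).

\bibitem[GKS]{GKS} J. Graczyk, J. Kotus, G. \'Swi\c atek, {\em Non-recurrent
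meromorphic functions}, Fund. Math. 182 (2004).

\bibitem[H]{H} J.-M. Hemke, {\em Recurrence of entire transcendental functions with
simple post-singular sets}, Fund. Math. 187 (2005).

\bibitem[KS]{KS} J. Kotus, G. \'Swi\c atek, {\em No finite invariant density for
Misiurewicz exponential maps}, C. R. Acad. Sci. Paris, Ser. I 346 (2008).

\bibitem[KU]{KU} J. Kotus, M. Urba\'nski, {\em Existence of invariant measures for
transcendental subexpanding functions}, Math. Z. 243 (2003).

\bibitem[L]{L} M. Lyubich, {\em Measurable dynamics of the exponential}, Siberian
Math. J. 28 (1987).

\bibitem[M]{M} C. McMullen, {\em Area and Hausdorff dimension of Julia sets of
entire functions}, Trans. Amer. Math. Soc. 300 (1987).

\bibitem[R]{R} M. Rees, {\em The exponential map is not recurrent}, Math. Z. 191
(1986).

\end{thebibliography}

\end{document}
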